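\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ar}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\he}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\II}{\mathrm{II}}
\begin{document}
\title[Nonvanishing Neumann data in a convex domain]{Sharp gradient bounds for $p$-harmonic systems with nonvanishing Neumann data in a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\R^n$, $n\ge3$, be a bounded convex domain and let $u=(u^1,\dots,u^N)$ solve
\[ \nabla\cdot(|\nabla u|^{p-2}\nabla u)=f \mbox{ in }\Om,\qquad |\nabla u|^{p-2}u_\nu=g \mbox{ on }\ar\Om, \]
where $f\in L^q$, $g\in W^{1,q}$, $q>n$. For $g=0$ the gradient is known to be bounded. We show that this fails, for every $p>1$, already when $g\equiv1$ and $f$ is constant, and we find the exact rate of blowup: $|\nabla u|^{p-1}$ grows at most like $(\log 1/d)^{1/2}$, where $d$ is the distance to $\ar\Om$, and this rate is attained. The upper bound holds for all $p>1$ if $N=1$ and for $p>4-2\sqrt2$ if $N>1$. In particular, the first Robin eigenfunction of the Laplacian in a convex domain need not be Lipschitz, and its optimal modulus of continuity is $r(\log 1/r)^{1/2}$.
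\end{abstract}
\maketitle

\section{Introduction}
We write $x=(x_1,\dots,x_n)$ for a point of $\R^n$, $n\ge3$, and $B(x,r)$ for the open ball with center $x$ and radius $r$. A dot denotes the Euclidean inner product, $|E|$ is the Lebesgue measure of $E$, and $\si$ is $(n-1)$-dimensional Hausdorff measure. Let $\Om$ be a bounded convex domain with outer unit normal $\nu$, and let $d(x)$ be the distance from $x$ to $\ar\Om$. We choose the unit of length so that $B(x_0,1)\subset\Om\subset B(x_0,R)$ for some $x_0,R$. Given $1<p<\infty$, $n<q<\infty$, $f\in L^q(\Om,\R^N)$ and $g\in W^{1,q}(\Om,\R^N)$, put
\[ K=\|f\|_{L^q(\Om)}+\|g\|_{W^{1,q}(\Om)}. \]
We consider weak solutions $u\in W^{1,p}(\Om,\R^N)$ of the $p$ Laplace system with right hand side $f$ and Neumann data $g$. This means that
\begin{equation}\tag{1.0}
\int_\Om|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\,dx=\int_{\ar\Om}g\cdot\phi\,d\si-\int_\Om f\cdot\phi\,dx
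\end{equation}
for all $\phi\in W^{1,p}(\Om,\R^N)$. Our first result is the following.

\begin{thrm}
Let $u$ satisfy (1.0), and suppose that $N=1$ or $p>4-2\sqrt2$. There is $C=C(n,N,p,q,R)$ such that for almost every $y\in\Om$,
\[ |\nabla u(y)|^{p-1}\le CK+C\max_{\ar\Om}|g|\,\Big[\log\Big(2+\frac1{d(y)}\Big)\Big]^{1/2}. \]
Moreover $\||\nabla u|^{p-2}\nabla u\|_{W^{1,2}(\Om)}\le CK$.
\end{thrm}

The logarithmic factor is needed, with exactly this power. To see this we shave a sliver off one edge of a cube. For $0<\de<1/2$ let $w(t)=\de t\,(\log(e/t))^{-1/2}$ when $0<t\le1$, and $w(t)=0$ when $t\le0$. Then $w'$ is nondecreasing, so
\[ \Om_\de=\{x\in(-1,1)^{n-2}\times(0,2)^2:\ x_{n-1}+x_n>w(x_1)\} \]
is convex, and $0\in\ar\Om_\de$.

\begin{thrm}
Let $N=1$ and $1<p<\infty$. There are positive $\de_0,c$, depending only on $n,p$, with the following property. Let $0<\de\le\de_0$, let $u$ satisfy (1.0) in $\Om_\de$, and suppose that either
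\begin{itemize}
\item[(a)] $g\equiv1$ and $f\equiv\si(\ar\Om_\de)/|\Om_\de|$, or
\item[(b)] $p=2$ and $g(0)\ne0$.
\end{itemize}
Then the proportion of $\Om_\de\cap B(0,r)$ on which
\[ c^{-1}\de\,|g(0)|\,(\log 1/r)^{1/2}\le|\nabla u|^{p-1}\le c\,\de\,|g(0)|\,(\log 1/r)^{1/2} \]
tends to $1$ as $r\to0$.
\end{thrm}

\begin{cor}
Under the hypotheses of Theorem 1.1,
\[ |u(x)-u(y)|\le CK^{\frac1{p-1}}|x-y|\Big[\log\Big(2+\frac1{|x-y|}\Big)\Big]^{\frac1{2(p-1)}}\quad\mbox{for }x,y\in\Om, \]
and the solutions in Theorem 1.2 have no better modulus of continuity at $0$. Every solution in $W^{1,2}(\Om)$ of $-\Delta u=\lambda u$, $u_\nu+\beta u=0$, with $\lambda,\beta\in\R$, has modulus of continuity $O(r(\log1/r)^{1/2})$. For every $\beta\neq0$ this is optimal for the first Robin eigenfunction of $\Om_\de$, $\de\le\de_0(n,2)$.
\end{cor}

For $g=0$, boundedness of the gradient in a convex domain is due to Maz'ya [M] for the Laplacian and to Cianchi and Maz'ya [CM], [CM1] for $p$ Laplace type equations and systems. Banerjee and Lewis [BL] obtained a local bound by a subsolution argument. The $W^{1,2}$ estimate for vanishing boundary data is the subject of [CM2], [CM3], [BCDM], and the number $4-2\sqrt2\approx1.17$ comes from a pointwise inequality in [BCDM]. In all these papers the boundary terms have a favorable sign, which is lost when $g\ne0$.

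For nonzero data, Geng and Shen [GS] solved the $L^t$ Neumann problem for the Laplacian in convex domains for all $1<t<\infty$. For the Robin problem, $W^{1,t}$ estimates with $t<\infty$ can be found in [YYY] and $W^{2,2}$ estimates in [G], [LP]. The theorems above describe the endpoint $t=\infty$, and to our knowledge they are new even for $p=2$. In smooth domains, see [Li] for $C^{1,\alpha}$ estimates when $N=1$ and [GWZ] for systems with nonzero Dirichlet data. The problem in Theorem 1.2(a) was studied for $p=2$ in convex polyhedra by Andrews, Clutterbuck and Hauer [ACH], where affine solutions at vertices and radial solutions in circumscribed polyhedra play a central role. Both enter our example.

The power $1/2$ has a simple explanation. If $w(t)$ is replaced by $\ep t$, the resulting cone carries an affine solution with $g\equiv1$ and $|\nabla u|^{p-1}\approx1/\ep$. On passing from one dyadic scale to the next, a solution with $|\nabla u|^{p-1}\approx M$ gains about $\ep$ from the data and loses about $\ep^2M$ to convexity. The net gain is at most about $1/M$, so $M^2$ grows at most linearly in the number of scales.

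Like [BL], our proof of Theorem 1.1 uses a scalar uniformly elliptic operator and Grisvard's boundary identity [G]. We test with a Green function instead of iterating. The main new estimate is (2.7), which bounds the contribution of $g$ at each scale by the square root of the favorable terms, plus a constant. We do not treat $n=2$, nor the upper bound for systems with $p\le4-2\sqrt2$.

\section{Proof of Theorem 1.1}
In this section $c\ge1$ may change from line to line and depends only on $n,N,p,q,R$, and $O(t)$ denotes a quantity bounded by $ct$. By homogeneity we may take $K=1$.

We first regularize. Given a small $\ep>0$, replace $\Om$ by a smooth convex domain containing it, at Hausdorff distance less than $\ep$. Extend $f,g$ to $\R^n$ and mollify them. Then add to $f$ a constant, which tends to $0$ with $\ep$, so that $\int f\,dx=\int g\,d\si$ on the new domain. Finally replace $t^{p-2}$ by
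\[ a(t)=\Big(\frac{t^2+\ep}{1+\ep t^2}\Big)^{(p-2)/2}. \]
Note that $a(1)=1$ and that $ta'(t)/a(t)$ lies between $0$ and $p-2$. Until we let $\ep\to0$, the letters $\Om,f,g,u$ refer to the regularized problem. Put $h=|\nabla u|$ and $V=(V^1,\dots,V^N)=a(h)\nabla u$.

The map $\xi\mapsto a(|\xi|)\xi$ is smooth, Lipschitz and strongly monotone, so difference quotients give $u\in W^{2,2}(\Om)$. It differs from a positive multiple of the identity by a bounded map, so the $L^t$ theory of the Neumann Laplacian gives $\nabla u\in L^t(\Om)$ for all $t<\infty$. Thus, with norms that may depend on $\ep$,
\begin{equation}\tag{2.1}
V\in W^{1,2}\cap L^t\ \ (t<\infty),\qquad \nabla\cdot V^l=f^l\mbox{ in }\Om,\qquad V^l\cdot\nu=g^l\mbox{ on }\ar\Om.
\end{equation}
Testing with $u$ minus its mean, and using the trace and Sobolev inequalities in $W^{1,1}$, we get $\int|V|h\le c\int h$. Since $|V|\ge h^{\min(1,p-1)}$ where $h\ge1$, and $|V|\le1$ elsewhere, it follows that
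\begin{equation}\tag{2.2}
\int_\Om|V|\,dx\le c.
\end{equation}

Next we record two pointwise facts. Let $\mu=ha'(h)/a(h)$ and $m=\nabla u/h$, with $m=0$ where $h=0$. Then $\ar_jV^l_i=a(h)(u^l_{x_ix_j}+\mu\, m^l_ih_{x_j})$ almost everywhere. Hence
\begin{equation}\tag{2.3}
\sum_l(V^l\cdot\nabla)V^l=\tfrac12\,b\,\nabla|V|^2,\qquad b_{ij}=\frac{\de_{ij}+\mu\sum_lm^l_im^l_j}{1+\mu}.
\end{equation}
The matrix $b$ is symmetric, with eigenvalues between $1$ and $1/(p-1)$. We also have
\begin{equation}\tag{2.4}
\sum_lQ^l\ge c^{-1}|\nabla V|^2,\qquad\mbox{where } Q^l=\sum_{i,j}\ar_jV^l_i\,\ar_iV^l_j .
\end{equation}
Indeed $|\nabla V|\le c\,a(h)|\nabla^2u|$. If $N=1$ then $Q^1=a(h)^2|B^{1/2}\nabla^2u\,B^{1/2}|^2$ with $B=I+\mu\,m\otimes m$, and (2.4) follows. For general $N$ we argue as in [BCDM]. Define $t\in[0,1]$ by $\sum_l(m^l\cdot\nabla h)^2=t|\nabla h|^2$. Then
\[ a(h)^{-2}\sum_lQ^l=|\nabla^2u|^2+(2\mu+\mu^2t)|\nabla h|^2, \]
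which suffices if $p\ge2$. Now $|\nabla h|^2$ is the inner product of $\nabla^2u$ with the symmetric part of $m\otimes\nabla h$, so $|\nabla h|^2\le\frac{1+t}2|\nabla^2u|^2$. For $4-2\sqrt2<p<2$ we have
\[ (2|\mu|-\mu^2t)\,\frac{1+t}2\le\frac{(2+|\mu|)^2}8\le\frac{(4-p)^2}8<1, \]
and (2.4) follows again.

Let $\II\ge0$ be the second fundamental form of $\ar\Om$ and $H\geq0$ its trace. The subscript $\tau$ denotes tangential parts. For a smooth vector field $X$, the field $(X\cdot\nabla)X-(\nabla\cdot X)X$ has divergence $\sum\ar_jX_i\ar_iX_j-(\nabla\cdot X)^2$. Its normal component is
\[ X_\tau\cdot\nabla_\tau(X\cdot\nu)-(X\cdot\nu)\,\nabla_\tau\cdot X_\tau-\II(X_\tau,X_\tau)-H(X\cdot\nu)^2, \]
see [G, Section 3.1.1]. Integrating by parts and approximating $V^l$ in $W^{1,2}$, we find for smooth $\eta$ that
\begin{multline}\tag{2.5}
\int_\Om\eta\,(Q^l-(f^l)^2)\,dx+\int_\Om\nabla\eta\cdot\big((V^l\cdot\nabla)V^l-f^lV^l\big)dx\\
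+\int_{\ar\Om}\eta\,\big(\II(V^l_\tau,V^l_\tau)+H(g^l)^2\big)d\si=T^l(\eta),
\end{multline}
where
\begin{equation}\tag{2.6}
T^l(\eta)=\int_{\ar\Om}\big(g^l\,V^l\cdot\nabla_\tau\eta+2\eta\,V^l\cdot\nabla_\tau g^l\big)\,d\si .
\end{equation}
This term appears to be of size $|g||V|$ at each scale, which would lead to a full logarithm. We now show that it is smaller.

Fix $l$ and drop it from the notation. Let $L=L(n,R)\ge1$, $x=(x',x_n)$ and $Z=\{|x'|<4,\ |x_n|<8L\}$. Suppose that, after a rigid motion and a dilation,
\[ U=\Om\cap Z=\{x\in Z:x_n>\varphi(x')\}, \]
where $\varphi$ is smooth and convex, $\varphi(0)=0$ and $|\nabla\varphi|\le L$. Under the dilation we keep the values of $V$ and $g$ and rescale $f$, so that (2.1) and (2.5) remain valid. Let $\bar V$ be the mean of $V$ on $U$, let $g_0=g(0)$, and put
\begin{gather*}
D=\int_U|\nabla V|^2dx+\int_{\ar\Om\cap Z}\II(V_\tau,V_\tau)\,d\si,\\
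\ka=\|g-g_0\|_{W^{1,q}(U)}+\|f\|_{L^2(U)},\qquad \Gamma=|g_0|+\ka+D^{1/2}.
\end{gather*}
Let $s\in(2,n]$ be the exponent to be fixed in (2.13), and write $[\eta]=\|\eta\|_{L^\infty(U)}+\|\nabla\eta\|_{L^s(U)}$. We claim that for $\eta\in C_0^\infty(B(0,1))$,
\begin{equation}\tag{2.7}
|T(\eta)|\le c\,[\eta]\,\big(g_0^2+\ka^2+(|g_0|+\ka)D^{1/2}+\ka|\bar V|\big).
\end{equation}
The point is that $\bar V$ is multiplied only by $\ka$, which is small at small scales.

To prove (2.7) write $\hat\psi(x')=\psi(x',\varphi(x'))$. We use the following estimate, proved in the appendix. If $F$ is a fixed smooth function, $\psi\in W^{1,2}(U)$, and $\eta$ is smooth and vanishes for $|x'|\ge2$, then for $j<n$,
\begin{equation}\tag{2.8}
\Big|\int F(\nabla\varphi)\,\hat\psi\,\hat\eta_{x_j}\,dx'\Big|\le c\,\|\psi\|_{W^{1,2}(U)}\|\eta\|_{W^{1,s}(U)} .
\end{equation}
For any vector field $X$, the integral $\int X\cdot\nabla_\tau\eta\,d\si$ is a sum of integrals of this type. Also
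\[ g\nabla_\tau\eta+2\eta\nabla_\tau g=g_0\nabla_\tau\eta+2\nabla_\tau\big(\eta(g-g_0)\big)-(g-g_0)\nabla_\tau\eta , \]
and $\|(g-g_0)V\|_{W^{1,2}(U)}\le c\ka\|V\|_{W^{1,2}(U)}$ because $q>n$. So for $\eta\in C_0^\infty(Z)$ vanishing when $|x'|\ge2$,
\begin{equation}\tag{2.9}
T(\eta)=g_0\int_{\ar\Om}V\cdot\nabla_\tau\eta\,d\si+O\big([\eta]\,\ka\,(|\bar V|+D^{1/2})\big).
\end{equation}
Let $J=(1+|\nabla\varphi|^2)^{1/2}$, so that $\nu=(\nabla\varphi,-1)/J$ and $d\si=J\,dx'$. Since $V_\tau=V-g\nu$,
\begin{equation}\tag{2.10}
\begin{split}
\int_{\ar\Om}V\cdot\nabla_\tau\eta\,d\si&=\int(J\hat V'-\hat g\,\nabla\varphi)\cdot\nabla\hat\eta\,dx'\\
&=-\int\hat\eta\;\bar V'\cdot\nabla J\,dx'+O([\eta]\,\Gamma).
\end{split}
\end{equation}
Here we applied (2.8) to $V'-\bar V'$ and to $g$.

Choose $\chi(x)=\chi_1(x')\chi_2(x_n)\in C^\infty_0(Z)$ with $0\le\chi_i\le1$, where $\chi_1=1$ for $|x'|\le1$, $\chi_1=0$ for $|x'|\ge2$, and $\chi_2=1$ for $|x_n|\le4L$. Put
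\[ I=\int\chi_1\,(\nabla^2\varphi\,\bar V')\cdot\bar V'\,dx'\ \ge0 . \]
By convexity, $|\bar V'\cdot\nabla J|^2\le|\nabla^2\varphi\,\bar V'|^2\le\Delta\varphi\,(\nabla^2\varphi\,\bar V')\cdot\bar V'$. Also $\int\chi_1\Delta\varphi\le c$. Therefore
\begin{equation}\tag{2.11}
\int\chi_1|\bar V'\cdot\nabla J|\,dx'\le c\,I^{1/2}.
\end{equation}
From (2.9)--(2.11) we get, both for $\eta\in C_0^\infty(B(0,1))$ and for $\eta=\chi$,
\begin{equation}\tag{2.12}
|T(\eta)|\le c\,[\eta]\,\big(|g_0|(\Gamma+I^{1/2})+\ka(|\bar V|+D^{1/2})\big).
\end{equation}

It remains to bound $I$. For this we use (2.5) with $\eta=\chi$. The first and third integrals there are $O(\Gamma^2)$, since $H\le\Delta\varphi$. In the second we write $V=\bar V+X$ in the undifferentiated factors. By Poincar\'e's inequality the terms containing $X$ contribute $O(\Gamma^2)$. What is left is
\[ \int_\Om\sum_{i,j}\chi_{x_i}\ar_j(\bar V_jV_i-\bar V_iV_j)\,dx=\int_{\ar\Om}\big((\bar V\cdot\nu)\bar V+(\bar V\cdot\nu)X-g\bar V\big)\cdot\nabla\chi\,d\si . \]
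On $\ar\Om$ we have $\nabla\chi=(\nabla\chi_1,0)$. So the first term on the right equals
\[ \int(\bar V'\cdot\nabla\varphi-\bar V_n)\,\bar V'\cdot\nabla\chi_1\,dx'=-I. \]
The second is $O(\Gamma^2)$ by the trace inequality, because $\bar V\cdot\nu=g-X\cdot\nu$. The third equals $g_0\int\chi_1\bar V'\cdot\nabla J\,dx'+O(\ka|\bar V|)$. Together with (2.11) and (2.12) this gives
\[ I\le c\,(\Gamma^2+|g_0|I^{1/2}+\ka|\bar V|),\qquad\mbox{hence}\qquad I\le c\,(\Gamma^2+\ka|\bar V|). \]
Inserting this in (2.12) proves (2.7).

We now return to the original coordinates and to the full matrix $V$, and choose the test function. Fix $y\in\Om$ and $0<\rho<d(y)$, and put $r(x)=\rho+|x-y|$. The sets $\Om\cap B(x,t)$, $x\in\bar\Om$, $t\le8R$, are convex and have measure at least $t^n/c$. So they satisfy the Poincar\'e and Sobolev inequalities uniformly. Consequently (see [GyS]) the kernel of the Neumann heat semigroup $P_t$ of $\nabla\cdot b\nabla$ satisfies
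\[ c^{-1}t^{-n/2}e^{-c|x-z|^2/t}\le P_t(x,z)\le c\,t^{-n/2}e^{-|x-z|^2/(ct)},\qquad0<t\le1 . \]
Let $\psi$ be the indicator function of $B(y,\rho)$ divided by $|B(y,\rho)|$, and let $G=\int_0^1P_t\psi\,dt$. Then $-\nabla\cdot(b\nabla G)=\psi-P_1\psi$ with zero conormal data, and $0\le P_1\psi\le c$. By De Giorgi's theorem $G$ is continuous on $\bar\Om$. The kernel bounds, Caccioppoli's inequality and Gehring's lemma (see [Gi, Chapter V]) give an $s=s(n,p,R)\in(2,n]$ such that for $x\in\bar\Om$,
\begin{equation}\tag{2.13}
c^{-1}\le r(x)^{n-2}G(x)\le c,\qquad\int_{\Om\cap B(x,r(x)/4)}|\nabla G|^s\le c\,r(x)^{n+s(1-n)}.
\end{equation}

Let $\eta$ be any smooth function satisfying (2.13) with $2c$ in place of $c$. Put $\gamma=1-n/q$, $\ell=\log(2+1/d(y))$, $g_*=\max_{\ar\Om}|g|$, and
\[ \mathcal D=\int_\Om\eta|\nabla V|^2dx+\sum_l\int_{\ar\Om}\eta\,\II(V^l_\tau,V^l_\tau)\,d\si . \]
For $\rho\le t\le8R$ we have $t^{2-n}\int_{\Om\cap B(y,t)}|\nabla V|^2\le c\mathcal D$. Comparing means on successive dyadic balls and using (2.2), we obtain
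\begin{equation}\tag{2.14}
\Big(t^{-n}\int_{\Om\cap B(y,t)}|V|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}{2n}}\le c\,(1+\mathcal D^{1/2})\log(16R/t).
\end{equation}
Also $\|f\|_{L^n(\Om\cap B(y,t))}\le ct^\gamma$. We apply H\"older's inequality with exponents $n,\frac{2n}{n-2},2$ on the dyadic level sets of $r(x)$, and sum. By (2.13) and (2.14),
\begin{equation}\tag{2.15}
\int_\Om|f||V||\nabla\eta|\,dx\le c\,(1+\mathcal D^{1/2}),\qquad\mbox{and clearly}\quad\int_\Om\eta|f|^2dx\le c .
\end{equation}

Cover $\ar\Om$ by balls $B(x_k,r_k/2)$, with $x_k\in\ar\Om$ and $r_k=|x_k-y|/c$, such that the balls $B(x_k,r_k/10)$ are disjoint. If $c$ is large, a rigid motion and dilation taking $B(x_k,r_k)$ to $B(0,1)$ puts us in the situation of (2.7), and the corresponding cylinders $Z_k$ lie in $B(x_k,|x_k-y|/4)$. At most $c$ of the radii $r_k$ lie in any dyadic interval. So there are at most $c\ell$ balls, and the $Z_k$ have bounded overlap.

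Take $\zeta_k\in C_0^\infty(B(x_k,r_k))$ with $0\le\zeta_k\le1$, $|\nabla\zeta_k|\le c/r_k$ and $\sum\zeta_k=1$ on $\ar\Om$. After rescaling, $T^l(\eta\zeta_k)$ becomes $T^l(r_k^{n-2}\eta\zeta_k)$, and $[r_k^{n-2}\eta\zeta_k]\le c$ by (2.13). The quantities in (2.7) satisfy $\ka_k\le cr_k^\gamma$ and $\sum D_k\le c\mathcal D$. By (2.14), $\sum\ka_k|\bar V_k|\le c(1+\mathcal D^{1/2})$. Summing (2.7) over $k$ we conclude that
\begin{equation}\tag{2.16}
|T^l(\eta)|\le c\,\big(1+g_*^2\ell+(1+g_*\ell^{1/2})\mathcal D^{1/2}\big).
\end{equation}
Now sum (2.5) over $l$, and use (2.3), (2.4), (2.15), (2.16) and Cauchy's inequality. Since $\eta\ge1/c$, the result is
\[ \int_\Om b\nabla\eta\cdot\nabla|V|^2\,dx+c^{-1}\int_\Om|\nabla V|^2dx\le c\,(1+g_*^2\ell). \]
By (2.1), $|V|^2\in W^{1,t}(\Om)$ for every $t<2$. So we may let $\eta\to G$ uniformly and in $W^{1,s}(\Om)$, and the first integral tends to $\int(\psi-P_1\psi)|V|^2$. By (2.2) and interpolation, $\int P_1\psi\,|V|^2$ is at most a constant plus an arbitrarily small multiple of $\int|\nabla V|^2$. Therefore
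\begin{equation}\tag{2.17}
\frac1{|B(y,\rho)|}\int_{B(y,\rho)}|V|^2dx+\int_\Om|\nabla V|^2dx\le c\,(1+g_*^2\ell).
\end{equation}
Letting $\rho\to0$ gives $|V(y)|^2\le c(1+g_*^2\ell)$ almost everywhere. Taking $y=x_0$ gives $\|V\|_{W^{1,2}(\Om)}\le c$.

Finally, let $\Om,u$ have their original meaning and write $u_\ep,V_\ep$ for the approximations. Along a sequence $\ep\to0$, the $V_\ep$ converge to some $V_0$ weakly in $W^{1,2}(\Om)$ and almost everywhere. The pointwise bound shows that the $|\nabla u_\ep|$ are dominated by a function in $L^p(\Om)$. Hence $\nabla u_\ep\to\nabla u_0$ in $L^p(\Om)$, where $|\nabla u_0|^{p-2}\nabla u_0=V_0$. Surface measures of convergent convex bodies converge weakly, so $u_0$ satisfies (1.0) for smooth $\phi$, and then for all $\phi$. By strict monotonicity $\nabla u_0=\nabla u$. This proves Theorem 1.1. $\Box$

\section{Proof of Theorem 1.2 and Corollary 1.3}
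From now on constants depend only on $n,p$, and $\approx$ denotes comparability with such constants. We may assume that $g(0)=1$. We shall show that $u$ is very nearly affine at each small scale, and then compute how its slope changes from one scale to the next.

Write $x=(x'',x_{n-1},x_n)$ and $W=\{x_{n-1}>0,\ x_n>0\}$. Put $A(\xi)=|\xi|^{p-2}\xi$ and $\Phi(t)=(1+t)^{p-2}t^2$. For $z\in\R^{n-2}$ let $P=P(z)=(z,-t,-t)$, where $t>0$ is uniquely determined by $|P|^{p-2}t=1$. Then $P\cdot x$ is $p$ harmonic in $W$ with Neumann data $1$. We put $M=|P|^{p-1}$ and $\hat P=P/|P|$, and note that $M\ge\sqrt2$ and $|P|\approx1+|z|$.

For $0<r\le1/2$ let $\Om^r=B(0,1)\cap r^{-1}\Om_\de$, and let $\Sigma=W\cap B(0,1)\cap\ar\Om^r$ be its shaved face. Define
\begin{gather*}
\ep=\de(\log(e/r))^{-1/2},\qquad w_r(t)=w(rt)/r,\\
v(x)=\frac{u(rx)-rP\cdot x}{r|P|},\qquad E=E(r,z)=\Big(\int_{\Om^r}\Phi(|\nabla v|)\,dx\Big)^{1/2},\\
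\omega(r)=\sup_{\Om_\de\cap B(0,r)}|g-1|+\|f\|_{L^n(\Om_\de\cap B(0,r))},\qquad \mu=(M^{-1}+\ep)\ep^{3/4}+\omega(r).
\end{gather*}
Then $0\le w_r\le\ep$ and $0\le w_r'\le2\ep$ on $(-1,1)$, and $\omega(r)$ decays like a power of $r$. The function $\lambda=w_r(x_1)(x_{n-1}^2+x_n^2)^{-1/2}$ satisfies $\lambda\le\sqrt2$ on $\Om^r$, and
\[ \int_{\Om^r}\lambda^2\,dx\le c\,\ep^2\log(2/\ep)\le c\,\ep^{3/2}. \]
Integrating along rays perpendicular to the edge of $W$ we see that
\begin{equation}\tag{3.1}
\begin{split}
\int_\Sigma|\phi|\,d\si&\le c\int_{\Om^r}\lambda|\nabla\phi|\,dx\qquad\mbox{if $\phi=0$ near }\ar B(0,1),\\
\int_{\Sigma\cap B(0,1/4)}|\phi|\,d\si&\le c\int_{\Om^r}(\lambda|\nabla\phi|+\ep|\phi|)\,dx\qquad\mbox{for all }\phi\in W^{1,1}(\Om^r) .
\end{split}
\end{equation}
On $\Sigma$ we have $\nu=(w_r'e_1-e_{n-1}-e_n)/(2+w_r'^2)^{1/2}$, so $A(P)\cdot\nu=\sqrt2+O(\ep M)$. On the two flat faces $A(P)\cdot\nu=1$. Hence (1.0) gives, for $\phi$ vanishing near $\ar B(0,1)$,
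\begin{multline}\tag{3.2}
\int_{\Om^r}\big(A(\hat P+\nabla v)-A(\hat P)\big)\cdot\nabla\phi\,dx\\
=\frac{1-\sqrt2}M\int_\Sigma\phi\,d\si+O\Big(\ep\int_\Sigma|\phi|\,d\si+\omega(r)\int_{\Om^r}|\nabla\phi|\,dx\Big).
\end{multline}
Let $B=I+(p-2)\hat P\otimes\hat P$ be the derivative of $A$ at $\hat P$. Then
\begin{equation}\tag{3.3}
|A(\hat P+\xi)-A(\hat P)-B\xi|\le c\,\Phi(|\xi|)\qquad\mbox{for all }\xi\in\R^n.
\end{equation}

In the appendix we prove the following by linearization. There are $\he,\tau\in(0,1/4)$ such that if $\ep\le\tau$ and $\bar E:=E+\mu/\tau\le\tau$, then for some $z'$,
\begin{equation}\tag{3.4}
|P(z')-P|\le c\,|P|\,\bar E\qquad\mbox{and}\qquad|P(z')|\,E(\he r,z')\le\tfrac18|P|\,\bar E .
\end{equation}
Here $c\tau\le1/2$. If $p=2$ the condition $\bar E\le\tau$ can be omitted. Starting from a pair $r_0,z_0$, repeated use of (3.4) produces $z_k$ at the radii $r_k=\he^kr_0$. We mark the corresponding quantities with the subscript $k$.

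To start the iteration we show that, if $\de_0$ is small, there are $r_0,z_0$ with
\begin{equation}\tag{3.5}
E(r_0,z_0)+\omega(r_0)<\tau^2/4 .
\end{equation}
In case (a) let $x^*$ be the center of the cube and $u_0=\frac{p-1}p|x-x^*|^{p/(p-1)}$. Since $A(\nabla u_0)=x-x^*$, this function solves (1.0) in $\Om_\de$ with $f=n$ and with bounded Neumann data equal to $1$ off the shaved face. As $\de\to0$ the area of that face tends to $0$, and $\si(\ar\Om_\de)/|\Om_\de|\to n$. Subtracting the two equations and testing with $u-u_0$ minus its mean, we get $\|\nabla u-\nabla u_0\|_{L^p(\Om_\de)}\to0$. Now $u_0$ is smooth near $0$ and $\nabla u_0(0)=P(0)$. So (3.5) holds with $z_0=0$ if we first choose $r_0$, and then $\de_0$, small.

In case (b) we may iterate (3.4) from any pair. Put $t_k=|P_k|E_k$. By Theorem 1.1, $|P_k|\le ct_k+C_u\sqrt k$ for $k\ge1$, with $C_u$ independent of $k$. So (3.4) gives $t_{k+1}\le t_k/2+o(1)$ for large $k$. Thus $E_k\to0$, and (3.5) holds after relabeling.

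We now iterate from (3.5). For small $\de_0$ we have $\mu_k\le\tau^2/2$, and by induction $\bar E_k\le\tau$ and $E_{k+1}\le\bar E_k/4$ for all $k$. Since $\mu_k\to0$, it follows that $E_k\to0$ and $M_{k+1}/M_k\to1$. For large $k$ we have $\ep_k\approx\de k^{-1/2}$, while $\omega(r_k)$ decays exponentially. Hence $\mu_{k+1}/\mu_k\to1$, and for large $k$,
\begin{equation}\tag{3.6}
E_k+\frac{|P_{k+1}-P_k|}{|P_k|}\le c\,(M_k^{-1}+\ep_k)\,\ep_k^{3/4}.
\end{equation}

The change of slope that we are looking for is smaller than the right side of (3.6), so we need a more exact measurement. Fix a large $k$ and omit it from the notation for the moment. Let $\varrho(x)=(x\cdot B^{-1}x)^{1/2}$, and fix $a=a(p)>0$ so that $\{\varrho\le a\}\subset B(0,1/4)$. Fix a nonzero $\vartheta\in C_0^\infty(a/2,a)$ with $\vartheta\ge0$. Let $\chi$ be the multiple of $\vartheta(\varrho)$ with $\int_W\chi=1$, and let $\chi^\he(x)=\he^{-n}\chi(x/\he)$. On functions of $\varrho$ the operator $\nabla\cdot B\nabla$ acts as the radial Laplacian. So there is a smooth function $\psi$ of $\varrho$ with
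\[ -\nabla\cdot(B\nabla\psi)=\chi^\he-\chi,\qquad\psi\ge0, \]
such that $\psi=0$ for $\varrho\ge a$ and $\psi\ge1/c$ for $\varrho\le a/4$.

Let $1\le j\le n-2$. Since $B\nabla\psi$ is parallel to $x$, the field
\[ X=B\nabla\psi_{x_j}+(\chi^\he-\chi)e_j \]
is tangent to both faces of $W$. It is also divergence free. By (3.1) and Poincar\'e's inequality, with $\bar v$ the mean of $v$,
\[ \int_{\Om^r}X\cdot\nabla v\,dx=\int_\Sigma(v-\bar v)X\cdot\nu\,d\si=O(\ep^{3/4}E+E^2). \]
Here we treated the sets $\{|\nabla v|\le1\}$ and $\{|\nabla v|>1\}$ separately. Next, $\si(\Sigma)\le c\ep$ and
\begin{align*}
\int_\Sigma\psi_{x_j}\,d\si&=\sqrt2\int w_r(x_1)\psi_{x_j}(x'',0,0)\,dx''+O(\ep^2)\\
&=-\sqrt2\,(e_1\cdot e_j)\int w_r'(x_1)\psi(x'',0,0)\,dx''+O(\ep^2).
\end{align*}
The last integral is $\approx\ep$. We use these facts together with (3.2) for $\phi=\psi_{x_j}$, (3.3) and (3.6). With $\nabla''$ the gradient in $x''$, we obtain
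\begin{equation}\tag{3.7}
\int_{\Om^r}(\chi^\he-\chi)\nabla''v\,dx=-\gamma\,\frac\ep M\,e_1+O\Big(\frac{\ep^{3/2}}M+\ep^2\Big),\qquad\mbox{where }\gamma\approx1 .
\end{equation}

Define the corrected slope $\zeta_k=z_k+|P_k|\int_{\Om^{r_k}}\chi_k\nabla''v_k\,dx$. Since $E_k\to0$, we have $1+|\zeta_k|\approx|P_k|$ for large $k$. A change of variables gives
\[ \zeta_{k+1}=z_k+|P_k|\int_{\Om^{r_k}}\chi^\he_{k+1}\nabla''v_k\,dx+(z_{k+1}-z_k)\Big(1-\int_{\Om^{r_k}}\chi_{k+1}^\he\,dx\Big). \]
The last bracket is $O(\ep_k^2)$, and $|\chi_{k+1}-\chi_k|\le c|\hat P_{k+1}-\hat P_k|$. So (3.6) and (3.7) yield
\begin{equation}\tag{3.8}
\zeta_{k+1}-\zeta_k=\ep_k|P_k|^{2-p}\big(-\gamma_ke_1+O(\ep_k^{1/2}+\ep_kM_k)\big),\qquad\gamma_k\approx1 .
\end{equation}

Put $Y_k=(1+|\zeta_k|)^{p-1}\approx M_k$. From (3.8), $Y_{k+1}\le(1+c\ep_k^2)Y_k+c\ep_k$. If $\de_0$ is small it follows for large $k$ that
\[ \frac{Y_{k+1}}{\sqrt{k+1}}\le\Big(1-\frac1{4k}\Big)\frac{Y_k}{\sqrt k}+\frac{c\,\de}k . \]
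Hence $\limsup Y_k/\sqrt k\le c\de$, and $\limsup\ep_kM_k\le c\de^2$. So for small $\de_0$ and large $k$ the error term in (3.8) is at most $\gamma_k/3$. Then $s_k=-\zeta_k\cdot e_1$ satisfies
\[ s_{k+1}-s_k\approx\ep_k|P_k|^{2-p},\qquad|\zeta_{k+1}-\zeta_k|\le2(s_{k+1}-s_k). \]
If $s_k$ were bounded, so would be $\zeta_k$ and $P_k$, contradicting $\sum\ep_k=\infty$. Thus $s_k\to\infty$ and $|P_k|\approx s_k$ for large $k$. Therefore $s_{k+1}^{p-1}-s_k^{p-1}\approx\ep_k$, and summing gives
\begin{equation}\tag{3.9}
|P_k|^{p-1}\approx\de\sqrt k\approx\de\,(\log1/r_k)^{1/2}\qquad\mbox{for large }k.
\end{equation}
Since $E_k\to0$, we have $|\nabla u-P_k|\le|P_k|/2$ on $\Om_\de\cap B(0,r_k)$ outside a set of measure $o(r_k^n)$. This proves Theorem 1.2. $\Box$

\medskip
We turn to Corollary 1.3. For $x\in\Om$ and $0<t\le1$, the point $x_t=x+t(x_0-x)$ satisfies $d(x_t)\ge t$. Take $t=\min(|x-y|,1)$ and integrate the bound of Theorem 1.1 along the segments joining $x,x_t,y_t,y$. This gives the modulus of continuity. It is attained in Theorem 1.2 by (3.9), because $E_k\to0$ forces the oscillation of $u$ on $\Om_\de\cap B(0,r_k)$ to be at least $r_k|P_k|/c$.

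A Robin eigenfunction in a Lipschitz domain is continuous on $\bar\Om$ [N]. So it has bounded Laplacian and bounded Neumann data. After subtracting a Newtonian potential, the solvability of the $L^q$ Neumann problem in convex domains [GS] gives $u\in W^{1,q}(\Om)$ for all $q<\infty$. Hence Theorem 1.1 applies with $f=-\lambda u$ and $g=-\beta u$. The first eigenfunction has no zero on $\bar\Om$ [AEG], so in $\Om_\de$ Theorem 1.2(b) applies whenever $\beta\ne0$. $\Box$

\section{Appendix: Proof of (2.8) and (3.4)}
To prove (2.8) we use the bi-Lipschitz coordinates $x'$ and $t=x_n-\varphi(x')$. After multiplying by a cutoff in $t$ we may assume that $\eta$ vanishes outside $S=\{|x'|<2,\ 0\le t<1\}$. By convexity $|\nabla(F(\nabla\varphi))|\le c\Delta\varphi$. By the divergence theorem, the integral of $\Delta\varphi$ over a convex set of diameter $\rho$ is at most $c\rho^{n-2}$. Let $\tilde F(\cdot,t)$ be the mollification of $F(\nabla\varphi)$ at scale $t$. Then on $S$ we have $|\tilde F|\le c$ and $|\nabla_{x',t}\tilde F|\le c\Lambda$, where
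\[ \Lambda(x',t)=t^{1-n}\int_{|z'-x'|<t}\Delta\varphi\,dz'\le c/t . \]
Since $\int_{t=0}\Psi\eta_{x_j}dx'=\int_S(\Psi_{x_j}\eta_t-\Psi_t\eta_{x_j})$ for $\Psi=\tilde F\psi$, the left side of (2.8) is at most
\begin{equation}\tag{4.1}
c\int_S|\nabla\psi||\nabla\eta|+c\Big(\int_S\psi^2\,t^{\alpha-1}\Lambda\Big)^{1/2}\Big(\int_St^{-\alpha}|\nabla\eta|^2\Big)^{1/2}.
\end{equation}
We take $0<\alpha<1-2/s$. By H\"older's inequality the last factor is then at most $c\|\nabla\eta\|_{L^s}$.

The measure $t^{\alpha-1}\Lambda\,dx'dt$ on $S$ gives mass at most $c\rho^{n-2+\alpha}$ to each ball of radius $\rho$. If $t\ge\rho$ on the ball, this follows from $\Lambda\le c/t$. Otherwise $t\le3\rho$ on the ball, and by Fubini's theorem the integral of $\Lambda$ over each horizontal slice is at most $c\rho^{n-2}$. For measures with this growth, Adams' trace inequality [M1, Section 1.4] says that $W^{1,2}$ embeds in the Lebesgue space with exponent $2(n-2+\alpha)/(n-2)>2$. So $\int_S\psi^2t^{\alpha-1}\Lambda\le c\|\psi\|^2_{W^{1,2}}$, and (2.8) follows from (4.1).

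\medskip
The proof of (3.4) is a blowup argument of a familiar kind; compare [GWZ, Section 3] for a flat boundary. Call $b\in\R^n$ admissible if $Bb\cdot e_{n-1}=Bb\cdot e_n=0$. For small admissible $b$, the implicit function theorem and homogeneity give
\begin{equation}\tag{4.2}
P(z+|P|b'')=|P|\,\big(\hat P+b+O(|b|^2)\big).
\end{equation}
Also $\int_{\Om^r}Bb\cdot\nabla\phi\,dx=\int_\Sigma\phi\,Bb\cdot\nu\,d\si$ when $\phi$ vanishes near $\ar B(0,1)$. So by (3.1)--(3.3),
\[ \Big|\int_{\Om^r}\big(A(\hat P+\nabla v)-A(\hat P+b)\big)\cdot\nabla\phi\,dx\Big|\le c\int_{\Om^r}F\,|\nabla\phi|\,dx, \]
where now $F=(M^{-1}+\ep+|b|)\lambda+\omega(r)+|b|^2$.

Let $|b|\le1/2$ and $\mu\le1$, so that $F\le c$. With $t=|\xi-b|$ we have
\[ (A(\hat P+\xi)-A(\hat P+b))\cdot(\xi-b)\approx\Phi(t),\qquad|A(\hat P+\xi)-A(\hat P+b)|\le c\,\Phi(t)/t. \]
For each $\ka>0$ we also have $Ft\le\ka\Phi(t)+c(\ka)F^2$ and $t'\Phi(t)/t\le\ka\Phi(t)+c(\ka)\Phi(t')$. Take $\phi=\eta^{\max(2,p)}(v-b_0-b\cdot x)$, where $b_0\in\R$ and $\eta$ is a cutoff between $B(0,\he)$ and $B(0,2\he)$. This gives the Caccioppoli inequality
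\begin{equation}\tag{4.3}
\int_{\Om^r\cap B(0,\he)}\Phi(|\nabla v-b|)\le c\int_{\Om^r\cap B(0,2\he)}\Phi\Big(\frac{|v-b_0-b\cdot x|}\he\Big)+c\int_{\Om^r}F^2 .
\end{equation}

Fix $\he$, to be chosen below. Consider any sequence of configurations satisfying the hypotheses of (3.4) with $\tau=\tau_i\to0$. It suffices to show that (3.4) holds along a subsequence, with a constant $c(n,p)$. We may assume that $B_i\to B$. Let $U_i=(v_i-\bar v_i)/\bar E_i$. The part of $\nabla U_i$ where $|\nabla v_i|\le1$ is bounded in $L^2$, and the rest is $O(\bar E_i)$ in $L^1$. Since $\ep_i\to0$, a subsequence of $U_i$ converges almost everywhere in $W\cap B(0,1)$ to some $U$ with $\|U\|_{W^{1,2}}\le c$. By (3.1)--(3.3) and $\mu_i\le\tau_i\bar E_i$,
\[ \int_{W}B\nabla U\cdot\nabla\phi\,dx=0\qquad\mbox{for all }\phi\in C_0^\infty(B(0,1)). \]

A linear change of variables turns $U$ into a harmonic function with zero Neumann data in a wedge whose opening lies in $[1/c,\pi-1/c]$. Its derivatives of every order along the edge solve the same problem, so they are locally bounded. On each cross section it therefore solves a Neumann problem with bounded right hand side in a sector of opening less than $\pi$. Mapping the sector to a half plane by a power and reflecting, we see that it differs from its value at the vertex by $O(\mbox{dist}^{1+\alpha})$, with $\alpha=\alpha(p)\in(0,1)$. In the original variables this gives $\beta_0\in\R$ and an admissible $\beta$, with $|\beta|\le c$, such that
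\[ |U(x)-\beta_0-\beta\cdot x|\le c|x|^{1+\alpha}\qquad\mbox{in }W\cap B(0,1/2). \]

We apply (4.3) with $b_0=\bar E_i\beta_0$ and the admissible vector $b=b_i=\bar E_iB_i^{-1}B\beta$. Then $\int F^2=o(\bar E_i^2)$. Since $\Phi$ is convex and doubling, the Poincar\'e and Young inequalities show that $\bar E_i^{-2}\Phi(|v_i-\bar v_i|)$ is bounded in $W^{1,1}$, hence in $L^{n/(n-1)}$. So we may pass to the limit under the integral on the right of (4.3), and obtain
\[ \limsup_{i\to\infty}\ \bar E_i^{-2}\,\he^{-n}\int_{\Om^{r_i}\cap B(0,\he)}\Phi(|\nabla v_i-b_i|)\le c\,\he^{2\alpha}. \]
Put $z'_i=z_i+|P_i|b_i''$. By (4.2), both inequalities in (3.4) hold for large $i$, provided $\he=\he(n,p)$ was chosen small enough. When $p=2$, $A$ is linear, $P(z)$ is affine and $\Phi(t)=t^2$. There are then no quadratic remainders, and no bound on $\bar E$, $b$ or $F$ is needed. This proves (3.4).

\medskip
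\noindent\emph{Remark: The choice of $|V|^2=|\nabla u|^{2(p-1)}$ in Section 2 is dictated by the data. It is the only power of $|\nabla u|$ whose boundary flux, for constant $g$, is a tangential divergence plus terms of favorable sign. For systems this choice requires (2.4), and that is the only place where $p>4-2\sqrt2$ is used.}

\end{document}
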